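\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\FR}{\mathbb{FR}}
\newcommand{\slk}{\mathbb{SL}_k}

\title{$SL_k$-Tilings, Paths, and the Twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A tame $SL_k$-tiling is an integer matrix, infinite in all four directions, whose adjacent minors are $1$ in size $k$ and $0$ in size $k+1$. Peterson and Serhiyenko used Pl\"ucker friezes to prove that these tilings are in bijection with pairs of paths in $\Z^k$ modulo $SL_k(\Z)$. We give a short proof of their theorem that needs only basic properties of determinants. The main tool is the twist, which replaces a path by the cross products of its consecutive vectors. The proof gives a closed formula for the inverse bijection and works over every commutative ring. We also deduce the descriptions of periodic tilings, friezes, and dual tilings in terms of paths.
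\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

An \emph{$SL_k$-tiling} is an array of integers indexed by $\Z\times\Z$ in which each adjacent $k\times k$ submatrix has determinant $1$. It is \emph{tame} when the adjacent minors of size $k+1$ vanish. Bergeron and Reutenauer \cite{BR} introduced these arrays as a generalization of the friezes of Conway and Coxeter \cite{CC}, and parametrized the tame ones by the linear recurrences among their rows and columns. For $k=2$, Short \cite{Sh} classified tame tilings by pairs of paths in the Farey graph. His classification has since been carried over to the Eisenstein integers \cite{FKST}, to arbitrary commutative rings \cite{SvSZ}, and to integer arrays whose adjacent $2\times2$ minors have any fixed value \cite{KSvSZ}.

Peterson and Serhiyenko \cite{PS} found the analogue for all $k\geq2$. They define a \emph{path} to be a sequence $\gamma=(\gamma_i)_{i\in\Z}$ in $\Z^k$ such that $\det(\gamma_i,\ldots,\gamma_{i+k-1})=1$ for all $i$. Write $\P_k$ for the set of paths and $\slk$ for the set of tame $SL_k$-tilings. The group $SL_k(\Z)$ acts on pairs of paths by multiplying all vectors of both paths by the same matrix.

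\begin{theorem}[{\cite[Theorem 1.1]{PS}}]\label{thm:main}
For every $k\geq2$, the formula
\[
m_{ij}=\det(\gamma_i,\ldots,\gamma_{i+k-2},\delta_j)
\]
defines a bijection
\[
\Phi:(\P_k\times\P_k)/SL_k(\Z)\longrightarrow\slk,\qquad(\gamma,\delta)\longmapsto(m_{ij})_{i,j\in\Z}.
\]
\end{theorem}

The proof in \cite{PS} is the only one we know of for general $k$. It first shows that the transition matrices of paths generate $SL_k(\Z)$, in order to join finite pieces of $\gamma$ and $\delta$ into one skew periodic path. This places each finite part of the array inside a Pl\"ucker frieze, where two results of Baur, Faber, Gratz, Serhiyenko and Todorov \cite{BFGST} apply. The recurrences of the tiling are then computed in Pl\"ucker coordinates and matched with those of the paths, and a further determinant calculation matches the initial values.

In this paper we give a proof that needs none of these steps and quotes no result beyond elementary linear algebra. We write $m_{ij}$ as a dot product $\langle\gamma_i^\vee,\delta_j\rangle$ and make two observations. The map $\gamma\mapsto\gamma^\vee$ is a bijection from paths to paths, because a certain matrix is unitriangular. A tame tiling is determined by $k$ rows and $k$ columns, because a certain cofactor is $\pm1$. After a change of basis, these columns and rows display $\gamma^\vee$ and $\delta$, and the theorem follows. We also obtain the inverse explicitly. If $M_{ij}$ is the adjacent $k\times k$ submatrix of a tame tiling with upper left entry $m_{ij}$, and $e_1$ is the first standard basis vector, then the tiling comes from the paths
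\begin{equation}\label{eq:inverse}
\gamma_j=(M_{j-k+1,\,1})^{-1}e_1,\qquad\delta_j=(M_{11})^{-1}M_{1j}\,e_1.
\end{equation}

Both observations have precedents. Up to indexing and normalization, $\gamma\mapsto\gamma^\vee$ is the \emph{twist} of Marsh and Scott \cite{MaS}, applied to a bi-infinite matrix. It is also the projective duality of polygons, which was studied for friezes in \cite[Section 4.4]{MGOST}. Describing the twist by dot products, and inverting it by reading the same equations in the other direction, is an idea of Muller and Speyer \cite[Section 6]{MuS}; our Lemma~\ref{lem:twist} is a version of their result for paths. Docampo and Muller \cite[Section 2]{DM} use the twist to simplify the construction of finite $SL_k$-friezes. Over a field, the second observation is implicit in \cite[Proposition 3]{BR}. For $k=2$, tilings are written as scalar products of two paths in \cite[Section 5]{FKST}. Our contribution is to show that the two observations suffice for Theorem~\ref{thm:main}, and that with the short proofs below no recurrence or rank computation is needed.

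Section~\ref{sec:background} fixes notation. Section~\ref{sec:bijection} contains the entire proof of Theorem~\ref{thm:main}. In Section~\ref{sec:applications} we apply the same method to periodicity, friezes, and duality.

\section{Background}\label{sec:background}

Fix $k\geq2$ and let $[k]=\{1,\ldots,k\}$. Vectors are columns, $e_1,\ldots,e_k$ is the standard basis of $\Z^k$, and $\langle u,v\rangle=u^Tv$. A submatrix is \emph{adjacent} if its rows are consecutive and its columns are consecutive. For an array $\M=(m_{ij})_{i,j\in\Z}$, we let $M_{ij}$ be the submatrix in rows $i,\ldots,i+k-1$ and columns $j,\ldots,j+k-1$.

\begin{definition}
The \emph{windows} of a sequence $\gamma=(\gamma_i)_{i\in\Z}$ in $\Z^k$ are the $k\times k$ matrices
\[
W_i(\gamma)=(\gamma_i,\ldots,\gamma_{i+k-1}).
\]
Thus $\gamma$ is a path exactly when all of its windows lie in $SL_k(\Z)$.
\end{definition}

\begin{definition}
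The \emph{twist} of a path $\gamma$ is the sequence $\gamma^\vee$ in $\Z^k$ defined by
\begin{equation}\label{eq:twist}
\langle\gamma_i^\vee,v\rangle=\det(\gamma_i,\ldots,\gamma_{i+k-2},v)\qquad\text{for all }v\in\Z^k.
\end{equation}
In other words, $\gamma_i^\vee$ is the cross product of $\gamma_i,\ldots,\gamma_{i+k-2}$.
\end{definition}

\begin{example}\label{ex:running}
Let $k=3$, and consider the paths $\gamma_i=\big(1,i,\binom i2\big)^T$ and $\delta_j=\big(1,j,\binom j2+1\big)^T$, where $\binom x2=x(x-1)/2$. Then $\gamma_i^\vee=\big(\binom{i+1}2,-i,1\big)^T$, and the array of Theorem~\ref{thm:main} has entries
\[
m_{ij}=\langle\gamma_i^\vee,\delta_j\rangle=\binom{j-i}2+1.
\]
\end{example}

\section{The Bijection}\label{sec:bijection}

We first show that the twist permutes the set of paths. We then check that $\Phi$ is well defined and construct its inverse.

\subsection{The Twist}

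\begin{lemma}\label{lem:twist}
The twist is a bijection $\P_k\to\P_k$.
\end{lemma}

\begin{proof}
Consider the following condition on two sequences $\alpha,\gamma$ in $\Z^k$:
\begin{equation}\label{eq:star}
\langle\alpha_i,\gamma_j\rangle=
\begin{cases}
0&\text{if }0\leq j-i\leq k-2,\\
1&\text{if }j-i=k-1.
\end{cases}\tag{$*$}
\end{equation}
We may group these equations by $i$ or by $j$, so \eqref{eq:star} is equivalent to each of
\begin{equation}\label{eq:systems}
W_i(\gamma)^T\alpha_i=e_k\ \text{ for all }i,\qquad\qquad
W_{j-k+1}(\alpha)^T\gamma_j=e_1\ \text{ for all }j.
\end{equation}
The windows of a path are invertible over $\Z$. Hence, given a path in the role of either $\alpha$ or $\gamma$, there is exactly one choice of the other sequence that satisfies \eqref{eq:star}.

This other sequence is again a path. Indeed, the $(r,s)$ entry of $W_i(\alpha)^TW_{i+k-1}(\gamma)$ is $\langle\alpha_{i+r-1},\gamma_{i+k+s-2}\rangle$, which by \eqref{eq:star} is $1$ for $r=s$ and $0$ for $r>s$. Therefore
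\[
\det W_i(\alpha)\cdot\det W_{i+k-1}(\gamma)=1\qquad\text{for all }i.
\]
So \eqref{eq:star} matches paths $\gamma$ bijectively with paths $\alpha$. By \eqref{eq:twist}, the sequence matched with $\gamma$ is $\alpha=\gamma^\vee$.
\end{proof}

\subsection{The Map $\Phi$}

\begin{proposition}\label{prop:welldefined}
The map $\Phi$ is well defined, and the blocks of $\M=\Phi(\gamma,\delta)$ are
\begin{equation}\label{eq:blocks}
M_{ij}=W_i(\gamma^\vee)^T\,W_j(\delta).
\end{equation}
\end{proposition}

\begin{proof}
Multiplying both paths by $A\in SL_k(\Z)$ multiplies $m_{ij}$ by $\det A=1$, so $\M$ depends only on the orbit of $(\gamma,\delta)$. By \eqref{eq:twist} we have $m_{ij}=\langle\gamma_i^\vee,\delta_j\rangle$. This gives \eqref{eq:blocks}, and so $\det M_{ij}=1$ by Lemma~\ref{lem:twist}. It also writes each $(k+1)\times(k+1)$ submatrix of $\M$ as a $(k+1)\times k$ matrix times a $k\times(k+1)$ matrix, and such a product has determinant $0$.
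\end{proof}

\subsection{The Inverse of $\Phi$}

\begin{lemma}\label{lem:cross}
Two tame $SL_k$-tilings that agree in rows $1,\ldots,k$ and in columns $1,\ldots,k$ are equal.
\end{lemma}

\begin{proof}
Suppose that the tilings $\M$ and $\M'$ differ, and choose $(i,j)$ with $m_{ij}\neq m'_{ij}$ and $|i|+|j|$ minimal. Then $i,j\notin[k]$. Let $I=\{i,\ldots,i+k\}$ if $i\leq0$ and $I=\{i-k,\ldots,i\}$ if $i>k$, and define $J$ from $j$ in the same way. Each $a\in I\setminus\{i\}$ lies in $[k]$ or satisfies $|a|<|i|$, and likewise for $J$. So the two submatrices on $I\times J$ differ only at the corner $(i,j)$. The cofactor of this corner is $\pm1$, since up to sign it is an adjacent $k\times k$ minor. The two determinants therefore differ by $\pm(m_{ij}-m'_{ij})\neq0$. But both are $0$ by tameness, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every orbit contains exactly one pair $(\gamma,\delta)$ with $W_1(\delta)=I_k$, which we call \emph{normalized}. For a normalized pair, \eqref{eq:blocks} shows that $\M=\Phi(\gamma,\delta)$ satisfies
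\begin{equation}\label{eq:strips}
M_{i1}=W_i(\gamma^\vee)^T,\qquad M_{1j}=M_{11}W_j(\delta)\qquad\text{for all }i,j.
\end{equation}
Thus $\M$ determines $\gamma^\vee$ and $\delta$, and by Lemma~\ref{lem:twist} it determines $\gamma$. So $\Phi$ is injective.

Now let $\M$ be any tame tiling, and put
\[
\alpha_i=(m_{i1},\ldots,m_{ik})^T,\qquad\delta_j=M_{11}^{-1}(m_{1j},\ldots,m_{kj})^T.
\]
Then $W_i(\alpha)=M_{i1}^T$ and $W_j(\delta)=M_{11}^{-1}M_{1j}$, so $\alpha$ and $\delta$ are paths and $W_1(\delta)=I_k$. By Lemma~\ref{lem:twist} there is a path $\gamma$ with $\gamma^\vee=\alpha$. The tiling $\M'=\Phi(\gamma,\delta)$ is tame, and \eqref{eq:strips} applied to $\M'$ gives
\[
M'_{i1}=W_i(\alpha)^T=M_{i1},\qquad M'_{1j}=M'_{11}W_j(\delta)=M_{1j}\qquad\text{for all }i,j.
\]
Hence $\M'=\M$ by Lemma~\ref{lem:cross}, and $\Phi$ is surjective.
\end{proof}

Solving the second system in \eqref{eq:systems} for this $\gamma$ yields the formula \eqref{eq:inverse}.

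\begin{example}
For the tiling of Example~\ref{ex:running}, the block $M_{11}$ has rows $(1,1,2)$, $(2,1,1)$, $(4,2,1)$. By \eqref{eq:inverse}, the third vector of the first path in the normalized pair is $M_{11}^{-1}e_1=(-1,2,0)^T$. Multiplying by $W_1(\delta)$ undoes the normalization and returns $-\delta_1+2\delta_2=(1,3,3)^T=\gamma_3$.
\end{example}

\begin{remark}
We have inverted only matrices of determinant $1$. The proof therefore applies word for word when the entries of tilings and paths lie in any commutative ring $R$, with $SL_k(R)$ in place of $SL_k(\Z)$. For $k=2$ this generality is due to Short, van Son and Zabolotskii \cite{SvSZ}.
\end{remark}

\section{Applications}\label{sec:applications}

The results on periodicity and friezes below are from \cite[Section 4]{PS}, and the result on duality is an explicit counterpart of \cite[Theorem 1.3]{PS}. We include them to show that they too can be reached without Pl\"ucker friezes or transition matrices.

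\subsection{Periodicity}

\begin{corollary}
Let $\M=\Phi(\gamma,\delta)$ and $p\geq1$. Then $m_{i+p,j}=m_{ij}$ for all $i,j$ if and only if $\gamma$ is $p$-periodic, and $m_{i,j+p}=m_{ij}$ for all $i,j$ if and only if $\delta$ is $p$-periodic.
\end{corollary}

\begin{proof}
We have $m_{ij}=\langle\gamma_i^\vee,\delta_j\rangle$, and each of the paths $\gamma^\vee$ and $\delta$ spans $\Z^k$. So the two conditions on $\M$ say that $\gamma^\vee$ and $\delta$, respectively, are $p$-periodic. The twist is injective and commutes with shifting indices, so $\gamma^\vee$ is $p$-periodic if and only if $\gamma$ is.
\end{proof}

\subsection{Friezes}

Let $\FR_k$ be the set of tame tilings with $m_{ij}=0$ for $0\leq j-i\leq k-2$ and $m_{ij}=1$ for $j-i=k-1$. These are the tilings whose part $j\geq i$ is an infinite $SL_k$-frieze.

\begin{corollary}
The map $\gamma\mapsto\Phi(\gamma,\gamma)$ induces a bijection $\P_k/SL_k(\Z)\to\FR_k$.
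\end{corollary}

\begin{proof}
The tiling $\Phi(\gamma,\delta)$ lies in $\FR_k$ exactly when the pair $(\gamma^\vee,\delta)$ satisfies \eqref{eq:star}. By the proof of Lemma~\ref{lem:twist}, this happens exactly when $\delta=\gamma$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\subsection{Duality}

The \emph{dual} $\M^*$ of a tiling $\M$ has as its $(i,j)$ entry the adjacent minor of size $k-1$ with upper left entry $m_{ij}$ \cite{BR}. In \cite{PS}, the paths of the dual are described by their recurrences, up to an unspecified element of $SL_k(\Z)$. The twist identifies them exactly, and also recovers the involution property of \cite[Proposition 6]{BR}.

\begin{corollary}
If $\M=\Phi(\gamma,\delta)$, then $\M^*=\Phi(\gamma^\vee,\delta^\vee)$. In particular $\M^*$ is a tame $SL_k$-tiling, and the $(i,j)$ entry of $(\M^*)^*$ is $m_{i+k-2,\,j+k-2}$.
\end{corollary}

\begin{proof}
The $(i,j)$ entry of $\M^*$ is $\det(U^TV)$, where $U=(\gamma_i^\vee,\ldots,\gamma_{i+k-2}^\vee)$ and $V=(\delta_j,\ldots,\delta_{j+k-2})$. The $r$-th coordinates of $\gamma_i^{\vee\vee}$ and $\delta_j^\vee$ are $(-1)^{k+r}$ times the maximal minors of $U$ and $V$ that omit row $r$. The Cauchy--Binet formula thus gives $\det(U^TV)=\langle\gamma_i^{\vee\vee},\delta_j^\vee\rangle$, which is the $(i,j)$ entry of $\Phi(\gamma^\vee,\delta^\vee)$.

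By \eqref{eq:twist}, the product $\langle\gamma_j^\vee,\gamma_{i+k-2}\rangle$ is $0$ for $i\leq j\leq i+k-2$ and is $(-1)^{k-1}$ for $j=i+k-1$. Comparing with the first system in \eqref{eq:systems} for the path $\gamma^\vee$, we find
\[
\gamma_i^{\vee\vee}=(-1)^{k-1}\gamma_{i+k-2},
\]
and the same holds for $\delta$. The $(i,j)$ entry of $(\M^*)^*=\Phi(\gamma^{\vee\vee},\delta^{\vee\vee})$ is therefore $(-1)^{k(k-1)}m_{i+k-2,\,j+k-2}$, and $k(k-1)$ is even.
\end{proof}

\end{document}
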